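\documentclass[pra]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Existence and instability of angular-momentum modes of a condensate
in the inverse-square potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A self-repulsive 3D condensate attracted by the potential $-U_0/(2r^2)$ has
stationary states with a $1/r$ singularity. Sakaguchi and Malomed obtained
such states with quantum numbers $l\le 2$ and $m$ approximately and
numerically, and left their stability open. We prove that the states exist
for all $0\le m\le l$ if and only if $U_0>l(l+1)$. We then prove that every
zonal or tesseral mode ($m<l$) is linearly unstable in its entire existence
range, and that the mirror-symmetric sectoral vortices ($m=l\ge1$) have an
oscillatory azimuthal instability for $U_0\le(l+1)^2$. In both cases the
growth rates form an unbounded sequence, which cannot be removed by any
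self-adjoint boundary condition at the center that respects the symmetries
of the mode.
\end{abstract}

\maketitle

\section{Introduction and the model}

A quantum particle in the potential $-U_0/(2r^2)$ has no ground state if
$U_0>1/4$. Each self-adjoint boundary condition at $r=0$ then produces a
geometric sequence of levels descending to $-\infty$ \cite{Case}. Sakaguchi
and Malomed \cite{HS1} found that a repulsive Bose gas escapes this quantum
collapse. The Gross-Pitaevskii equation
\begin{equation}
i\psi_t=-\frac12\left(\nabla^2+\frac{U_0}{r^2}\right)\psi+|\psi|^2\psi
\label{GPE}
\end{equation}
has a normalizable isotropic ground state, singular as $1/r$, for each
$U_0>0$. Singularities of this type have also been studied in the theory of
elliptic equations \cite{GV,Cirstea}. The stability of singular vortices in a
related 2D model was addressed in Ref.~\cite{Shamriz}.

Anisotropic solutions of Eq.~(\ref{GPE}) were introduced in Ref.~\cite{SM}.
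In spherical coordinates they read
\begin{equation}
\psi=e^{-i\mu t+im\varphi}\,r^{-1}V(r,\theta),\qquad \mu=-\kappa^2/2<0 .
\label{ansatz}
\end{equation}
We call such a solution an \textit{$(l,m)$ mode} if it is smooth at $r>0$ and
normalizable, $V$ is real and bounded, and $V$ converges uniformly at
$r\to0$ to a nonzero profile $v(\theta)$ with exactly $l-m$ zeros in
$(0,\pi)$. Reference \cite{SM} identified the threshold $U_0=l(l+1)$ from the
equation for $v$, and gave approximate and numerical solutions for $l=1,2$.
It left stability as an open problem, noting that the modes satisfy a
necessary stability criterion and that repulsion eliminates the usual cause
of azimuthal splitting. The recent survey \cite{review} restates these
existence results.

More is known when the radial coordinate is absent. The equation for $v$ is
the Ginzburg-Landau equation on the sphere, whose nodal branches and their
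Morse indices are described in Refs.~\cite{DL,Lappicy}. For a condensate
confined to a sphere, Wolf, Konotop and Efremov \cite{Wolf} found numerically
that the zonal states have wide stability windows, and that the $l=m=1$
vortex is stable for any repulsion. We show that the 3D modes behave
differently. Their perturbations experience an inverse-square attraction
which is again overcritical, and the coupling to the condensate turns the
resulting collapse into exponential growth.

Three results are proved below. In (B) and (C), the boundary condition at the
center is any self-adjoint one of the kind defined in Sec.~III\,A.

\textbf{(A)} \textit{For all $0\le m\le l$ and $\mu<0$, an $(l,m)$ mode
exists if and only if $U_0>l(l+1)$. Its profile $v$ is unique up to the sign.
For $m=l$, $V$ can be chosen positive and mirror-symmetric, i.e., even under
$\theta\to\pi-\theta$.}

\textbf{(B)} \textit{Let $m=l\ge1$ and}
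\begin{equation}
l(l+1)<U_0\le(l+1)^2 . \label{range}
\end{equation}
\textit{Every mirror-symmetric mode has perturbation eigenfrequencies
$\omega_j$ with $|\omega_j|\to\infty$ and
$\arg\omega_j\to\vartheta\in(0,\pi/2)$. The angle $\vartheta$ depends only on
$l$ and $U_0$.}

\textbf{(C)} \textit{Let $m<l$ and $U_0>l(l+1)$. Every mode has axisymmetric
perturbations growing as $e^{\gamma t/2}$ with arbitrarily large real
$\gamma$. The number $\mathcal N(\Omega)$ of such $\gamma$ in $[1,\Omega]$,
counted with multiplicity, obeys}
\begin{equation}
\liminf_{\Omega\to\infty}\frac{\mathcal N(\Omega)}{\ln\Omega}\ge
\frac{\Delta}{2\pi},\qquad
\Delta\equiv\sum_{j=1}^{l-m}\left(\nu_j^--\nu_j^+\right)>0, \label{count}
\end{equation}
\textit{with $\nu_j^\pm$ defined in Eq.~(\ref{spec}).}

In cases (B) and (C) the linearized initial-value problem is therefore ill
posed. Neither result assumes a small amplitude. The spectral stability of
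sectoral modes at $U_0>(l+1)^2$ is not decided here. Section II proves (A),
Sec.~III proves (B) and (C), and Sec.~IV concludes the paper.

\section{Analysis of the stationary states}

\subsection{The framework}

We write $s=\sin\theta$, $c=\cos\theta$, and
$\Lambda_m=-\partial_\theta^2-\cot\theta\,\partial_\theta+m^2/s^2$. This
operator acts in $\mathfrak h=L^2(s\,d\theta)$ and has simple eigenvalues
$l(l+1)$, $l\ge m$. Functions of $(r,\theta)$ belong to
$\mathcal H=L^2(dr;\mathfrak h)$. Scalar products are antilinear in the first
argument, and $C$ denotes various constants. The equations for $V$ and for
its limit $v$ are
\begin{gather}
-V_{rr}+r^{-2}\left(\Lambda_m-U_0+2V^2\right)V+\kappa^2V=0, \label{V}\\
\left(\Lambda_m-U_0+2v^2\right)v=0 . \label{v}
\end{gather}
We need the angular energy and two angular operators,
\begin{equation}
\mathcal E(v)=\langle v,(\Lambda_m-U_0+v^2)v\rangle,\qquad
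A_-=\Lambda_m-U_0+2v^2,\qquad A_+=A_-+4v^2 .
\end{equation}

A nonzero regular solution of Eq.~(\ref{v}) is $s^m$ times a smooth function
of $c$ which does not vanish at the poles. Its zeros are simple, it has
$\mathcal E(v)<0$, and the maximum principle gives
\begin{equation}
2v^2\le U_0-m^2 . \label{max}
\end{equation}
If $v$ has $n=l-m$ zeros, then $0$ is the $(n+1)$-th eigenvalue of $A_-$ by
Sturm's theorem. This eigenvalue exceeds $l(l+1)-U_0$, which proves the
necessity in (A).

\subsection{The sectoral profiles, $m=l$}

For $U_0>m(m+1)$, minimization of $\mathcal E$ gives a positive solution $g$
of Eq.~(\ref{v}). It is unique \cite{BO}, hence mirror-symmetric, and it is
constant for $m=0$. For $m\ge1$ we establish three properties of $g$ on
$0<\theta<\pi/2$.

First, $g$ is nondecreasing. Otherwise it has a local maximum at $\theta_1$
and a lower local minimum at $\theta_2\in(\theta_1,\pi/2]$. This is
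impossible, because Eq.~(\ref{v}) gives
$2g^2(\theta_1)\le U_0-m^2/\sin^2\theta_1<U_0-m^2/\sin^2\theta_2\le
2g^2(\theta_2)$.

Second, $Z\equiv sg_\theta/g\ge0$ is nonincreasing. Put
$x=\ln\tan(\theta/2)$ and $h=s^2(U_0-2g^2)>0$. Then $g_{xx}=(m^2-h)g$,
$Z=g_x/g$, and $P\equiv Z_x=m^2-Z^2-h$. Using $s_x=sc$ and $c_x=-s^2$, we find
\begin{gather*}
P_x=2Z(2s^2g^2-P)-2ch,\\
P_{xx}+2(Z-c)P_x=2P(2s^2g^2-P)+4cZP+2s^2h+8s^2g^2Z(c+Z).
\end{gather*}
We have $P\to0$ at the pole and $P\le0$ at the equator. At a positive
interior maximum of $P$, the first identity gives $P<2s^2g^2$, and the second
one then gives $P_{xx}>0$, a contradiction. Hence $P\le0$.

Third, with $\varepsilon=U_0-m(m+1)$,
\begin{equation}
0\le c\,(mc-Z)\le\frac{\varepsilon s^2}{m+2}. \label{Z}
\end{equation}
Indeed, the Wronskian identity for $g$ and $s^m$ is
\[
gs^m(mc-Z)=\int_0^\theta(\varepsilon-2g^2)\,g\,s^{m+1}d\theta' .
\]
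The integral vanishes at $\theta=\pi/2$, and $\varepsilon-2g^2$ is
nonincreasing, so the integral is nonnegative. As $g$ increases and $c$
decreases, the integral is at most $\varepsilon gs^{m+2}/[(m+2)c]$. By
symmetry, Eq.~(\ref{Z}) and its consequence $m^2-Z^2\ge m^2s^2$ hold on all
of $(0,\pi)$.

\subsection{The profiles with $m<l$}

Let $v$ have $n=l-m$ zeros, and let $\lambda_1^\pm<\lambda_2^\pm<\dots$ be the
eigenvalues of $A_\pm$. We claim that
\begin{equation}
\lambda_{n+1}^+>\lambda^-_{n+1}=0,\qquad
\lambda_j^-<\lambda_j^+<-1,\qquad
\nu_j^\pm\equiv\sqrt{-\lambda_j^\pm-1/4}\quad(1\le j\le n). \label{spec}
\end{equation}
In particular, $\Delta>0$ in Eq.~(\ref{count}).

Since $A_+-A_-=4v^2$, only $\lambda_n^+<-1$ needs a proof. Set $w=v/g$ and
$z=g'/g$, where primes denote $d/d\theta$. Then
$w''+(\cot\theta+2z)w'=2g^2(w^2-1)w$. Divide this equation by $g^2$,
differentiate, and use $z'+z^2+z\cot\theta=m^2/s^2-U_0+2g^2$. The result is
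\begin{equation}
A_+w'=\left(-s^{-2}+3z'-z\cot\theta-3z^2\right)w' .
\end{equation}
By Sec.~II\,B, $z'\le0$ and $z\cot\theta\ge0$, so the bracket is at most
$-s^{-2}$. The function $w'$ vanishes at the poles and has alternating signs
at the $n$ zeros of $v$. It thus has at least $n$ nodal intervals. Its
restrictions to them are disjointly supported trial functions with Rayleigh
quotients below $-1$. This proves Eq.~(\ref{spec}).

We can now recover the branch structure known from Refs.~\cite{DL,Lappicy}.
As $A_+$ is invertible, each solution continues uniquely in $U_0$ and keeps
its number of zeros. By Eq.~(\ref{max}), solutions cannot escape to infinity.
As $\lambda_{n+1}^-=0$, those with $n$ zeros tend to $0$ exactly when
$U_0\to l(l+1)$. Their number is therefore constant for $U_0>l(l+1)$. Near
the threshold, the theorem on bifurcation from a simple eigenvalue \cite{CR}
gives exactly one pair $\pm v$. Hence there is exactly one pair for every
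$U_0>l(l+1)$.

Projecting Eq.~(\ref{v}) on the Legendre function $Y\propto P_l^m(c)$ gives
the exact leading behavior at the threshold,
\begin{equation}
v\simeq v_0Y,\qquad
\frac{v_0^2}{U_0-l(l+1)}=\frac{\int Y^2s\,d\theta}{2\int Y^4s\,d\theta}.
\end{equation}
For $Y=s,\ c,\ s^2,\ 2sc,\ 1-3c^2$ this ratio is
$\frac58,\frac56,\frac{21}{32},\frac{21}{32},\frac7{24}$. These values replace
the approximations $\frac23,\frac23,\frac8{15},\frac23,\frac4{11}$ of
Ref.~\cite{SM}.

\subsection{The global solutions}

It remains to extend each profile to a normalizable solution. For $l-m\ge2$
no symmetry separates it from the profiles of lower energy, so we use a
topological argument based on Krasnoselskii's genus. Degree methods were
applied to elliptic equations on cylinders in Ref.~\cite{FSV}. Fix $m$,
$\kappa$ and $U_0$, and let $n_0\ge1$ be the number of pairs $\pm v$ of nonzero
solutions of Eq.~(\ref{v}).

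Let $\mathcal M$ be the set of real regular solutions of Eq.~(\ref{V}) with
$2V^2\le U_0$. The comparison principle at large $r$ gives
$|V|\le Ce^{-\kappa r/2}$ uniformly on $\mathcal M$. By elliptic estimates,
$\mathcal M$ is compact in $\mathcal H$, and convergence in $\mathcal M$ is
locally smooth. With $\tau=\ln r$, Eq.~(\ref{V}) becomes
\begin{equation}
V_{\tau\tau}-V_\tau=(\Lambda_m-U_0+2V^2)V+\kappa^2e^{2\tau}V. \label{tau}
\end{equation}
Since $\|V\|^2\le U_0$ in $\mathfrak h$, it has the Lyapunov function
\begin{equation}
J=\mathcal E(V)-\|V_\tau\|^2+\kappa^2e^{2\tau}\left(\|V\|^2-U_0\right),\qquad
J_\tau\le-2\|V_\tau\|^2 . \label{J}
\end{equation}
As $J$ is bounded for $\tau\le0$, every limit point of $V$ at
$\tau\to-\infty$ solves Eq.~(\ref{v}). The set of limit points is connected,
and Eq.~(\ref{v}) has finitely many solutions. Thus each $V\in\mathcal M$ has
a profile $v$, possibly zero, and $J(-\infty)=\mathcal E(v)$.

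Suppose that $V_i\to V$ in $\mathcal M$, all $V_i$ have the profile $v$, and
$V$ has a profile $\tilde v\ne v$. Then
$\mathcal E(\tilde v)<\mathcal E(v)$. To see this, take a small sphere around
$v$ in $\mathfrak h$ that isolates it from the other solutions. The function
$V_i$ crosses this sphere at some $\tau_i\to-\infty$. A subsequence of
$V_i(\tau_i+\cdot)$ converges to a nonconstant solution of Eq.~(\ref{tau})
with $\kappa=0$. Therefore $J$ drops by a fixed amount near $\tau_i$, and the
claim follows at $i\to\infty$.

Let $\pm v_1,\dots,\pm v_{n_1}$ be the nonzero profiles that occur in
$\mathcal M$, ordered by nondecreasing $\mathcal E$. By the last paragraph,
the set $K_j$ of solutions with profiles $\pm v_1,\dots,\pm v_j$ is compact.
There is an odd continuous map $K_j\to\mathbb R^j\setminus\{0\}$. Indeed,
extend such a map from $K_{j-1}$ to $K_j$, keeping it odd. Its zero set is the
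union of two disjoint closed sets, with profiles $v_j$ and $-v_j$. Now append
an odd component equal to $\pm1$ on these sets. By Tietze's theorem, we obtain
a bounded odd continuous map $\Xi:\mathcal H\to\mathbb R^{n_1}$ without zeros
on $K_{n_1}$.

Assume that $n_1<n_0$. Let $E$ be the $n_0$-dimensional span of the $P_l^m$
with $l(l+1)<U_0$. On a small sphere $\|\xi\|=\delta$ in $E$ we have
$2\xi^2\le U_0$ and $\mathcal E(\xi)\le-\delta'<0$. For $\rho>0$ consider
\begin{equation}
\left(-\partial_r^2+r^{-2}\Lambda_m+\kappa^2\right)V
=r^{-2}V\max(U_0-2V^2,0)\quad(r>\rho),\qquad V(\rho)=\xi , \label{ext}
\end{equation}
and set $V=0$ for $r<\rho$. Write $V=V_\xi+w$, where $V_\xi$ is the decaying
solution with zero right-hand side. Then Eq.~(\ref{ext}) reads
$w=\mathcal K(\xi,w)$, with $\mathcal K$ odd, continuous and compact, and
$\|\mathcal K\|<R$ for some $R$.

The map $(\xi,w)\mapsto(\Xi(V),w-\mathcal K)$ is an odd compact perturbation
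of the identity. Its values lie in a proper closed subspace, once
$\mathbb R^{n_1}$ is embedded in $E$. By the Borsuk-Ulam theorem
\cite{Deimling}, it vanishes on the boundary of
$\{\|\xi\|<\delta,\|w\|<R\}$, necessarily at $\|\xi\|=\delta$. The resulting
$V$ has $2V^2\le U_0$ by the maximum principle, so it solves Eq.~(\ref{V}) at
$r>\rho$. It also has $\Xi(V)=0$ and, by Eq.~(\ref{J}),
$J\le\mathcal E(\xi)\le-\delta'$.

A subsequence of these solutions converges at $\rho\to0$ to some
$V\in\mathcal M$ with $\Xi(V)=0$ and $J\le-\delta'$. Its profile is nonzero,
so $V\in K_{n_1}$, a contradiction. Hence $n_1=n_0$, and every profile occurs.

For the sectoral mode take $\xi$ to be a small positive multiple of $s^m$, and
solve Eq.~(\ref{ext}) by Schauder's theorem among nonnegative
mirror-symmetric functions. The limit $\rho\to0$ has a nonzero nonnegative
profile, which must be $g$. The solution is positive off the axis by the
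strong maximum principle. This completes the proof of (A).

Finally, every mode satisfies
\begin{equation}
|V-v|\le C\min(r^{1/4},1). \label{rate}
\end{equation}
Indeed, $(\partial_\tau^2-\partial_\tau-A_+)(V-v)=o(1)(V-v)+O(e^{2\tau})$ at
$\tau\to-\infty$. By Eq.~(\ref{spec}), none of the exponents
$\frac12\pm(\frac14+\lambda_j^+)^{1/2}$ has its real part in $[0,\frac14]$. The
operator on the left therefore has an inverse that is bounded in both norms
$\sup\|\cdot\|$ and $\sup e^{-\tau/4}\|\cdot\|$. Cut off $V-v$ at a large
negative $\tau$ and absorb the $o(1)$ term by a Neumann series. This gives
Eq.~(\ref{rate}) in $\mathfrak h$, and elliptic estimates make it uniform.

\section{Instability results}

\subsection{The linearized equations and their scaling limit}

Replace $V$ by $V+\delta V$ in Eq.~(\ref{ansatz}). Axisymmetric perturbations
$\delta V=(a+ib)e^{\gamma t/2}$ obey
\begin{equation}
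L_+a=-\gamma b,\qquad L_-b=\gamma a,\qquad
L_\pm=-\partial_r^2+r^{-2}\left[\Lambda_m-U_0+(4\pm2)V^2\right]+\kappa^2 .
\label{ab}
\end{equation}
For $m=l$ we also take
$\delta V=p\,e^{i\varphi-i\omega t/2}+q^*e^{-i\varphi+i\omega^*t/2}$, with
mirror-symmetric $\Phi=(p,q)$. With $\sigma_3=\mathrm{diag}(1,-1)$, this gives
\begin{equation}
\mathcal L\Phi=\omega\sigma_3\Phi,\qquad
\mathcal L=-\partial_r^2+\kappa^2+\frac1{r^2}
\begin{pmatrix}\Lambda_{l+1}-U_0+4V^2&2V^2\\2V^2&\Lambda_{l-1}-U_0+4V^2
\end{pmatrix}. \label{pq}
\end{equation}

These operators are first defined on test functions, i.e., regular functions
compactly supported in $0<r<\infty$. A \textit{boundary condition at the
center} means an arbitrary self-adjoint extension of each of $L_+$, $L_-$ and
$\mathcal L$. Such conditions conserve the quadratic energy. They also keep
the block structure imposed by axial symmetry, mirror symmetry, and time
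reversal combined with $\varphi\to-\varphi$.

Each of the three operators has the form
$L=-\partial_r^2+r^{-2}[A+\delta A(r)]+\kappa^2$, where $A$ is its angular part
at $r=0$. By Eq.~(\ref{rate}), $\|\delta A(r)\|\le Cr^\alpha$ for
$0\le\alpha\le1/4$. Let $T$ be the closure of $-\partial_r^2+A/r^2$ on test
functions. It is a direct sum of Bessel operators. Its deficiency indices are
$(d,d)$, where $d$ is the number of eigenvalues of $A$ below $3/4$ \cite{RS}.
Its self-adjoint extensions $M$ thus form a compact set in the norm-resolvent
topology.

Writing $\Phi=r^{3/2-\alpha}f(\ln r)$ and Fourier transforming $f$ gives the
Rellich-type inequality
\begin{equation}
\|r^\alpha T\Phi\|\ge\|r^{\alpha-2}\Phi\|\,
\inf_{\eta\in\mathbb R,\ \lambda\in\mathrm{spec}A}
\left|\lambda-\left(\tfrac32-\alpha+i\eta\right)
\left(\tfrac12-\alpha+i\eta\right)\right| . \label{Rellich}
\end{equation}
Fix $\alpha\in(0,1/4]$ such that $(\frac32-\alpha)(\frac12-\alpha)$ is not an
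eigenvalue of $A$. The infimum is then positive. Applying the inequality to
$\Phi$ cut off at $r\sim1$, we obtain
\begin{equation}
\|r^{\alpha-2}\Phi\|\le C\|(T\pm i)\Phi\|,\qquad\Phi\in\mathrm{Dom}\,T.
\label{weight}
\end{equation}
This estimate has two consequences.

(i) \textit{Let $L^\Omega$ be $L/\Omega$ written in the variable
$\sqrt\Omega\,r$. Every sequence $\Omega\to\infty$ has a subsequence along
which $L^\Omega$ converges, in the norm-resolvent sense, to a self-adjoint
extension $M$ of $T$.}

Indeed, Eq.~(\ref{weight}) gives
$\|(L^\Omega-T)\Phi\|\le C\Omega^{-\alpha/2}\|(T\pm i)\Phi\|$. Hence
$(L^\Omega\pm i)^{-1}$ converges in norm to $(T\pm i)^{-1}$ on the range of
$T\pm i$, which has codimension $d$. The two resolvents are mutually adjoint,
so only a bounded $d\times d$ block remains, and it converges along a
subsequence. The limit of the Cayley transforms is unitary and extends the
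Cayley transform of $T$, so it defines $M$.

(ii) \textit{If the angular operators of $M$ and $M'$ differ by a bounded
operator, then $(M+i)^{-1}-(M'+i)^{-1}$ is compact.}

By Eq.~(\ref{weight}), the finiteness of $d$, and local elliptic regularity,
either resolvent becomes compact when multiplied by a bounded function
vanishing at $r\to\infty$. Let $\chi(r)$ be a smooth step, equal to $0$ near
the center and to $1$ at large $r$. It then suffices to consider
$(M'+i)^{-1}\chi-\chi(M+i)^{-1}=(M'+i)^{-1}(\chi M-M'\chi)(M+i)^{-1}$. This is
compact, because the middle factor is of the first order, with bounded
coefficients that vanish near the center and tend to zero at infinity.

\subsection{The vortex modes with $m=l$}

A positive sectoral mode has no axisymmetric instability under the Friedrichs
boundary condition. Indeed, $L_-V=0$ with $V>0$ implies $L_\pm\ge0$.
Equation (\ref{ab}) gives
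$\gamma^*\langle a,L_+a\rangle+\gamma\langle b,L_-b\rangle=0$, which forces
$a=b=0$ if $\mathrm{Re}\,\gamma\neq0$.

We therefore turn to Eq.~(\ref{pq}), assuming Eq.~(\ref{range}). The mechanism
is the resonance of negative-energy excitations with the continuum, which is
usually treated by perturbation theory under a Fermi-golden-rule assumption
\cite{CPV}. Here an exact sum rule takes the place of perturbation theory, and
we prove that the radiation cannot vanish.

\subsubsection{The angular spectrum}

All functions in this subsection are mirror-symmetric, except in its last
paragraph. The angular operator is
\begin{equation}
A=\begin{pmatrix}H_+&0\\0&H_-\end{pmatrix}
+2g^2\begin{pmatrix}1&1\\1&1\end{pmatrix}\ge\mathrm{diag}(H_+,H_-),\qquad
H_\pm=\Lambda_{l\pm1}-U_0+2g^2 . \label{A}
\end{equation}
Let $D=2(l-cZ)/s^2=2l+2c(lc-Z)/s^2$. Direct substitution gives
$H_+(sg)=(D+2)sg$ and $H_-(g/s)=-Dg/s$. As $\varepsilon\le l+1$,
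Eq.~(\ref{Z}) yields $2l\le D\le2l+2$. Pairing these identities with the
positive ground states of $H_\pm$ shows that
\begin{equation}
H_+\ge2l+2,\qquad H_-\ge-2l-2 . \label{H}
\end{equation}
The second eigenvalue of $H_-$ is at least $(l+1)(l+2)-U_0\ge2$. Hence all
eigenvalues of $A$ except the lowest one, $\lambda_1$, are at least $2$.

To bound $\lambda_1$ from above, we deform the vortex by a conformal map of
the sphere. Let $A_j$ be given by Eq.~(\ref{A}) with $\Lambda_{l\pm j}$ in
place of $\Lambda_{l\pm1}$, and let $X_{xx}=j^2X$. The function
$\Phi_X=g\,(XZ+lX_x/j,\;XZ-lX_x/j)$ satisfies
$s^2A_j\Phi_X=2hg(X_x+cX)(1,1)$. Since $2hgg_x=(l^2g^2-g_x^2)_x$, integration
by parts gives
\begin{equation}
\frac{\langle\Phi_X,A_j\Phi_X\rangle}{\|\Phi_X\|^2}
=-\frac{\int(XX_x+cX^2)_x\,(l^2-Z^2)g^2dx}
{\int(X^2Z^2+l^2X_x^2/j^2)\,s^2g^2dx},\qquad 1\le j\le l. \label{trial}
\end{equation}

Take $j=1$ and $X=c/s=-\sinh x$, so that $(XX_x+cX^2)_x=s^2$. Then
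$\lambda_1\le-l^2\langle g,s^2g\rangle/\langle g,\Lambda_lg\rangle$. Both $s$
and $g$ increase toward the equator, so
$\langle g,s^2g\rangle\ge\frac23\|g\|^2$ by Chebyshev's inequality. Next,
$[\Lambda_l-l(l+1)]g=(\varepsilon-2g^2)g$, where $|\varepsilon-2g^2|\le2l$ by
Eq.~(\ref{max}). The spectral gap of $\Lambda_l$ is $4l+6\ge10$, so
$\langle g,\Lambda_lg\rangle\le[l(l+1)+4l^2/10]\|g\|^2\le\frac{12}5l^2\|g\|^2$.
Therefore $\lambda_1\le-5/18<-1/4$.

To summarize, $\bar A\equiv A+1/4$ has one eigenvalue $-\nu^2$, with
\begin{equation}
0<\nu^2\le2l+7/4, \label{nu}
\end{equation}
and all its other eigenvalues are at least $9/4$. Let $\mathbf e$ be the
normalized lowest eigenvector. It is not an eigenvector of $\sigma_3$, because
$2g^2>0$ couples the two components.

\subsubsection{A sum rule}

Near $r=0$, an element of $\mathrm{Dom}\,T^*$ equals
$r^{1/2}(\beta_+r^{i\nu}+\beta_-r^{-i\nu})\mathbf e$ plus an element of
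$\mathrm{Dom}\,T$. The extensions $M$ are given by $\beta_+=e^{i\phi_0}\beta_-$
with real $\phi_0$. The main step is to show that every nonzero
square-integrable solution of $T^*\Phi=i\sigma_3\Phi$ satisfies
\begin{equation}
e^{-\pi\nu/2}|\beta_-|<|\beta_+|<|\beta_-| . \label{key}
\end{equation}

Put $\Phi=r^{1/2}f(\tau)$, so that $-f_{\tau\tau}+\bar Af=ie^{2\tau}\sigma_3f$.
Green's formula for $f$ and its translate gives
\begin{equation}
\int\langle f(\tau+\tau'),\sigma_3f(\tau)\rangle\,e^{2\tau}d\tau
=2\nu\,\frac{|\beta_+|^2e^{-i\nu\tau'}-|\beta_-|^2e^{i\nu\tau'}}
{1+e^{2\tau'}} . \label{Green}
\end{equation}
At $\tau'=0$ this reads $\|p\|^2-\|q\|^2=\nu(|\beta_+|^2-|\beta_-|^2)$.

The upper component obeys $(T_1-i)p=-2g^2q/r^2$, where
$T_1=-\partial_r^2+(H_++2g^2)/r^2$. By Eq.~(\ref{H}), $T_1$ is essentially
self-adjoint, and Eq.~(\ref{Rellich}) with $\alpha=0$ gives
$\|r^{-2}(T_1+i)^{-1}\|\le(2l+5/4)^{-1}$. Also, $2g^2\le2l+1$ by
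Eqs.~(\ref{max}) and (\ref{range}). By duality,
$\|p\|\le\|q\|(2l+1)/(2l+5/4)$. This proves the right inequality in
Eq.~(\ref{key}).

The Green's functions of $-\nabla^2\mp i$ decay as $e^{-r/\sqrt2}$, and the
potential vanishes at infinity. Hence $e^{a_0r}\Phi$ is square-integrable for
each $a_0<1/\sqrt2$. Together with Eq.~(\ref{weight}), this shows that the
Mellin transform $F(\zeta)=\int e^{\zeta\tau}f\,d\tau$ is meromorphic for
$\mathrm{Re}\,\zeta>-3/4$. Its only possible poles are simple ones at
$\pm i\nu$, with residues parallel to $\mathbf e$. Away from them it is
bounded for $0\le\mathrm{Re}\,\zeta\le2$. Moreover,
\begin{gather}
(\bar A-\zeta^2)F(\zeta)=i\sigma_3F(\zeta+2), \label{diff}\\
\|F(\zeta)\|\le C(a_0)\,a_0^{-\mathrm{Re}\,\zeta}\,\Gamma(\mathrm{Re}\,\zeta)
\quad\text{for }\mathrm{Re}\,\zeta\ge2 . \label{growth}
\end{gather}

Multiply Eq.~(\ref{Green}) by $e^{\zeta\tau'}$, with
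$0<\mathrm{Re}\,\zeta<2$, and integrate over $\tau'$. The left side becomes
$\langle F(\zeta^*),\sigma_3F(2-\zeta)\rangle$. On the right use
$\int e^{\zeta\tau}(1+e^{2\tau})^{-1}d\tau=\pi/[2\sin(\pi\zeta/2)]$.
Continuing to $\zeta=-i\eta$ and applying Eq.~(\ref{diff}), we get the sum rule
\begin{equation}
\langle F(i\eta),(\bar A+\eta^2)F(i\eta)\rangle
=\pi\nu\left[\frac{|\beta_-|^2}{\sinh\frac\pi2(\eta-\nu)}
-\frac{|\beta_+|^2}{\sinh\frac\pi2(\eta+\nu)}\right]. \label{sum}
\end{equation}
The left side is nonnegative for $|\eta|>\nu$. The limit $\eta\to-\infty$
therefore gives $|\beta_+|\ge e^{-\pi\nu/2}|\beta_-|$.

\subsubsection{Exclusion of a radiationless state}

Suppose that equality holds. The right side of Eq.~(\ref{sum}) is then
$O(e^{3\pi\eta/2})$ at $\eta\to-\infty$, and $O(e^{-\pi\eta/2})$ at
$\eta\to+\infty$. Define
\[
G(\zeta)=\frac{e^{i\pi\zeta/4}F(\zeta)}{k(\zeta)},\qquad
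k(\zeta)=2^\zeta\,\Gamma\!\left(\frac{\zeta+i\nu}2\right)
\Gamma\!\left(\frac{\zeta-i\nu}2\right).
\]
This function is holomorphic for $\mathrm{Re}\,\zeta\ge0$, and $G(\pm i\nu)$
is parallel to $\mathbf e$. As $|k(i\eta)|^2\asymp\eta^{-2}e^{-\pi|\eta|}$, we
have $\langle G,(\bar A+\eta^2)G\rangle=O(\eta^2)$ on the imaginary axis. With
$B\equiv\bar A+\nu^2\ge0$, this means
\begin{equation}
\|G(i\eta)\|\le C,\qquad\|B^{1/2}G(i\eta)\|\le C(1+|\eta|). \label{axis}
\end{equation}

By Eq.~(\ref{growth}) and Stirling's formula, $G$ is of exponential type in the
right half-plane. On the ray $\arg\zeta=\pi/4$ it is bounded by a power of
$|\zeta|$ times $(a_0\sqrt2)^{-\mathrm{Re}\,\zeta}$, so its type on this ray is
zero. Apply the Phragm\'en-Lindel\"of principle to $e^{-\delta\zeta}G$ in the
two sectors between this ray and the imaginary axis, then in the half-plane,
and let $\delta\to0$. It follows that $G$ is bounded for
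$\mathrm{Re}\,\zeta\ge0$.

By the Paley-Wiener theorem,
$G(\zeta)/(\zeta^2+\nu^2)=\int_0^\infty e^{-\zeta y}u(y)\,dy$, where $u$ is
locally $H^1$ in $y\ge0$ and $u(0)=0$. Since $B\mathbf e=0$, the operator
$B^{1/2}$ removes the poles at $\pm i\nu$. Equation (\ref{axis}) then shows
that $N(y)\equiv\|B^{1/2}u(y)\|^2$ is integrable on $(0,\infty)$. Because
$k(\zeta+2)=(\zeta^2+\nu^2)k(\zeta)$, Eq.~(\ref{diff}) turns into
$\bar Au-u_{yy}=\sigma_3e^{-2y}(u_{yy}+\nu^2u)$, or
\begin{equation}
u_{yy}+\nu^2u=WBu,\qquad
W(y)=\left(1+\sigma_3e^{-2y}\right)^{-1}\ge\tfrac12\quad(y>0). \label{u}
\end{equation}

This equation provides regularity up to $y=0$. As $W\le1+1/(2y)$, Hardy's
inequality makes $\|W\|\,\|u\|$ locally square-integrable. Expand each
component of $u$ in the eigenfunctions of $\Lambda_{l\pm1}$, with eigenvalues
$b_j$. The coefficients obey $-u_j''+Wb_ju_j=f_j$, with $\sum|f_j|^2$ locally
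integrable. Multiply by $b_j\chi^4u_j^*$, where $\chi$ cuts off large $y$,
integrate by parts and sum over $j$. This shows that $B^{1/2}u_y$ and $Bu$ are
locally square-integrable on $[0,\infty)$. Hence $N$ is continuous, $N(0)=0$,
and
\begin{equation}
\tfrac12N_{yy}=\|B^{1/2}u_y\|^2+\langle Bu,WBu\rangle-\nu^2\langle u,Bu\rangle .
\label{convex}
\end{equation}

Now observe that
\[
B-\nu^2W^{-1}=\bar A-\nu^2e^{-2y}\sigma_3\ge
\mathrm{diag}\left(H_++\tfrac14-\nu^2,\;H_-+\tfrac14\right).
\]
The first entry is positive by Eqs.~(\ref{H}) and (\ref{nu}), and the second
one has at most one negative eigenvalue. Thus $\tilde B=W^{1/2}BW^{1/2}$ has at
most one eigenvalue below $\nu^2$, and that eigenvalue is $0$. Consequently
$\tilde B^2\ge\nu^2\tilde B$. Applied to $W^{-1/2}u$, this shows that the right
side of Eq.~(\ref{convex}) is nonnegative.

A nonnegative, convex, integrable function with $N(0)=0$ vanishes identically.
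So $u$, and with it $f$, is everywhere parallel to $\mathbf e$. The equation
for $f$ then makes $\mathbf e$ an eigenvector of $\sigma_3$, which it is not.
This proves Eq.~(\ref{key}).

\subsubsection{The unstable eigenfrequencies}

For $\mathrm{Im}\,\omega>0$, the operator
\begin{equation}
(M-\omega\sigma_3)(M+i)^{-1}=1-(i+\omega\sigma_3)(M+i)^{-1} \label{Fred}
\end{equation}
is Fredholm of index zero. Indeed, by (ii) it is a compact perturbation of the
same expression for the free Laplacian, which commutes with $\sigma_3$. By
Eq.~(\ref{key}) and scaling, it is invertible for imaginary $\omega$. The
analytic Fredholm theorem makes it invertible outside a discrete set.

Fix $\Phi^0\in\mathrm{Dom}\,T^*\setminus\mathrm{Dom}\,M$. Outside that discrete
set, $\Phi_\omega=\Phi^0-(M-\omega\sigma_3)^{-1}(T^*-\omega\sigma_3)\Phi^0$ is a
holomorphic family of solutions of $T^*\Phi=\omega\sigma_3\Phi$, none of which
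belongs to $\mathrm{Dom}\,M$. At $\omega=i$ the solution is unique up to a
factor, since $\beta_-\neq0$ for every nonzero solution. Let $\varrho$ be its
ratio $\beta_+/\beta_-$. Scaling gives
\[
\beta_+(\omega)=\varrho\,(\omega/i)^{i\nu}\beta_-(\omega)
\]
for imaginary $\omega$, and analytic continuation extends this to the whole
family.

The roots $\omega_*$ of $\varrho(\omega/i)^{i\nu}=e^{i\phi_0}$ lie on the ray
\begin{equation}
\arg\omega_*=\vartheta\equiv\frac\pi2+\frac{\ln|\varrho|}\nu ,
\end{equation}
and $0<\vartheta<\pi/2$ by Eq.~(\ref{key}). Each root is an isolated
eigenvalue, for otherwise $\Phi_{\omega_*}$ would belong to
$\mathrm{Dom}\,M$.

Finally, choose $\Omega_j\to\infty$ with $\mathcal L^{\Omega_j}\to M$, as in
(i). The operators (\ref{Fred}) built from $\mathcal L^{\Omega_j}$ converge
uniformly on a small disk around $\omega_*$, and are Fredholm of index zero
there for large $j$. If infinitely many of them were invertible in the whole
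disk, the maximum principle would bound their inverses uniformly, and the limit
would be invertible at $\omega_*$. Hence Eq.~(\ref{pq}) has eigenvalues
$\omega_j=\Omega_j[\omega_*+o(1)]$. This proves (B).

A weaker conclusion holds for $l\ge2$ at all $U_0>l(l+1)$. Take $j=2$ and
$X=\cosh2x$ in Eq.~(\ref{trial}). Then
$(XX_x+cX^2)_x=2\cosh4x+2\cosh2x-s^2\ge2\cosh4x$, while
$X^2Z^2+l^2X_x^2/4\le l^2\cosh4x$. The quotient is therefore at most $-2$. As
Hardy's constant $1/4$ is sharp, the second variation of the energy is
unbounded below on normalized perturbations supported in small shells around
the center.

\subsection{The modes with $m<l$}

The Jones-Grillakis criterion \cite{Jones,Grillakis} infers real growth rates
from a difference between the numbers of negative eigenvalues of $L_-$ and
$L_+$; see Ref.~\cite{Cox} for a treatment by spectral flow. Here both numbers
are infinite. We extend the criterion by comparing them on a logarithmic scale.

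For $\gamma>0$ introduce the unitary operator
\begin{equation}
S(\gamma)=\mathcal C(L_-/\gamma)^{-1}\,\mathcal C(L_+/\gamma),\qquad
\mathcal C(\lambda)=\frac{\lambda-i}{\lambda+i}.
\end{equation}
Given $f$, put $a=i\gamma(L_++i\gamma)^{-1}f$ and
$b=\gamma(L_-+i\gamma)^{-1}f$. The equation $Sf=-f$ is equivalent to $f=a+ib$,
and hence to Eq.~(\ref{ab}). The number of growth rates in an interval is thus
at least the modulus of the spectral flow of $S$ through $-1$, i.e., of the net
number of eigenvalues crossing that point.

We use the standard properties of this flow for norm-continuous unitary paths
with $S+1$ Fredholm \cite{Phillips,Zhu}. It is additive, and invariant under
homotopies with fixed ends. A sufficiently small perturbation of a path changes
it by at most the sum of the dimensions of $\ker(S+1)$ at the two ends.

First replace $L_\pm$ by any self-adjoint extensions $M_\pm$ of
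$-\partial_r^2+A_\pm/r^2$. Their negative spectra are discrete. The numbers of
their eigenvalues in $[-Q,-1]$ are
\begin{equation}
\frac{\ln Q}{2\pi}\sum_{j=1}^{l-m}\nu_j^\pm+O(1), \label{levels}
\end{equation}
uniformly in $Q>1$ and in the extension. To see this, take an extension that
separates the angular channels. By Eq.~(\ref{spec}), the first $l-m$ channels
are overcritical, and each has a geometric sequence of levels with ratio
$\exp(2\pi/\nu_j^\pm)$ \cite{Case}. The other channels are nonnegative under
the Friedrichs condition. Any other extension changes the count by at most $d$.

Write $\mathcal C=e^{i\Theta_0}$, where $\Theta_0(\lambda)$ increases from $0$
to $2\pi$ on the real line. Let $\Theta_1$ equal $0$ for $\lambda\le-2$, equal
$2\pi$ for $\lambda\ge-1$, and be linear in between. For $0\le\sigma\le1$ put
\[
\mathcal C_\sigma=e^{i(1-\sigma)\Theta_0+i\sigma\Theta_1},\qquad
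S_\sigma(\gamma)=\mathcal C_\sigma(M_-/\gamma)^{-1}\,
\mathcal C_\sigma(M_+/\gamma).
\]
Each $\mathcal C_\sigma$ is a continuous function of $\mathcal C$ on the unit
circle. By (ii), $S_\sigma-1$ is compact. It is also jointly norm-continuous in
$\sigma$, $\gamma$ and $M_\pm$. The flow around the rectangle $0\le\sigma\le1$,
$1\le\gamma\le Q$ therefore vanishes.

Along the side $\gamma=1$, the flow is a locally bounded function of
$(M_+,M_-)$, so it is bounded on the compact set of these pairs. The same bound
holds along $\gamma=Q$, because a dilation turns $(M_+/Q,M_-/Q)$ into another
such pair.

Along the side $\sigma=1$, the rank of $S_1-1$ is uniformly bounded, by
Eq.~(\ref{levels}) and scaling. The flow there equals the increment of
$\arg\det S_1/(2\pi)$, up to $O(1)$. Each eigenvalue of $M_\pm$ in $[-Q,-2]$
contributes $\pm1$ to this increment, and the remaining eigenvalues contribute
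$O(1)$ in total.

It follows that the flow of $S_0$ over $[1,Q]$ has modulus at least
$(\Delta/2\pi)\ln Q-C$, with $C$ independent of $Q$ and $M_\pm$. By
compactness, the dimensions of $\ker(S_0+1)$ are uniformly bounded too.

Now return to $L_\pm$ and fix $Q$. By (i), every sequence $\Omega\to\infty$ has
a subsequence along which the dilated path $S(\Omega\gamma)$,
$1\le\gamma\le Q$, converges uniformly to one of the paths $S_0$. Hence, for
all sufficiently large $\Omega$, the interval $[\Omega,Q\Omega]$ contains at
least $(\Delta/2\pi)\ln Q-C'$ growth rates, where $C'$ does not depend on $Q$.
Summing over the disjoint intervals with $\Omega=(2Q)^j$, and then letting
$Q\to\infty$, gives Eq.~(\ref{count}). This proves (C).

\section{Conclusion}

The condition $U_0>l(l+1)$, found in Ref.~\cite{SM} from the angular equation,
is necessary and sufficient for the existence of normalizable 3D modes with any
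$l$ and $m$. The repulsion that creates these modes does not protect their
perturbations from collapse. All zonal and tesseral modes have unbounded real
growth rates, already within the axisymmetric evolution equation. The
mirror-symmetric sectoral modes have unbounded oscillatory growth rates for
$U_0\le(l+1)^2$, which means $2<U_0\le4$ for the \textit{p}-wave vortex and
$6<U_0\le9$ for the \textit{d}-wave one. This instability is absent from
axisymmetric simulations, as it requires azimuthal perturbations.

For sectoral modes at $U_0>(l+1)^2$, we have shown only that those with $l\ge2$
are not local energy minima. Their spectral stability, and that of the $l=m=1$
vortex at $U_0>4$, remain open. Our results also concern only the linearized
dynamics, with the exactly singular potential and a conservative center. If the
potential is smoothed at a radius $r_0$, scaling suggests that the growth rates
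terminate at $\sim r_0^{-2}$. It would be useful to prove this, and to follow
the nonlinear decay of the modes.

\end{document}
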